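\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{An exact correspondence between quantum Hall Skyrmions and
solitons on a Riemann surface of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\ch}{{\rm ch}\,}

\begin{document}
\maketitle
\begin{abstract}
We show that on a compact Riemann surface of genus $g$, the ground space of
$r$-component hard-core particles near filling $1/m$ is dual to the space of
sections of a theta bundle on the moduli space of $\CC P^{r-1}$ solitons. This
holds for every particle number if the charge is at least $2g(1-1/r)$, and for
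every charge $k\ge0$ if the particle number is large.
\end{abstract}

\section{Introduction}

The geometry of a surface decides which solitons it can carry. In this letter
we show that it decides the ground states of a quantum Hall ferromagnet in the
same way, and that the whole ground space can be constructed from the moduli
space of solitons.

Belavin and Polyakov \cite{BP} found that the minima of the $\sigma$-model action
in the plane are rational maps. On a compact Riemann surface $C$ the minima
which saturate their bound are holomorphic maps, and these need not exist. The
torus has no soliton of degree one. The smallest degree of a nonconstant
holomorphic map $C\to S^2$, called the gonality, depends on the complex
structure. The moduli space can be singular and can have several components.

On the quantum side, the Skyrmions of the Hall effect \cite{SKKR} become exact
ground states when the repulsion has a hard core \cite{MFB}. In the plane,
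omitting the Gaussian factor, they are
\begin{equation}
\Phi=\prod_{i<j}(z_i-z_j)^m\ \chi(z_1)\otimes\cdots\otimes\chi(z_N),
\label{PLANE}
\end{equation}
with $\chi$ a polynomial spinor. For spin $1/2$ and $m=1$, Pasquier \cite{PAS}
matched these states with the solitons, using a Hamiltonian whose ground energy
equals the classical action. Dou\c{c}ot, Kovrizhin and Moessner studied the
target $\CC P^{r-1}$ and textures on the torus \cite{DKM}. On the plane or the
sphere the states (\ref{PLANE}) are complete for an elementary reason: division
by the Jastrow factor leaves free bosons. This argument fails in higher genus.
There the spinless ground states have been counted \cite{KZ,DK}, and free
fermions have been obtained by quantizing vortices \cite{ER}. For multilayer
states, Euler characteristics were computed in \cite{AD}, with a vanishing
theorem under a positivity assumption.

Here we determine the ground space for every genus, every number $r\geq 2$ of
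components and every $m$. The precise statements are (A)--(D) below. For large
$N$ they give the following dictionary:
\smallskip

\centerline{
\begin{tabular}{|c|c|}
\hline
action $=$ degree $k$ & charge $k$ ($=$ energy for $m=1$)\\
\hline
a point of the moduli space $X$ & $m^g$ Skyrmion states\\
\hline
sections of a theta bundle on $X$ & linear forms on the ground space\\
\hline
a soliton of degree $\le k$ spans $\CC P^{\ell-1}$ & Young diagrams with $\ell$ rows occur\\
\hline
$X$ is reduced & the Skyrmion states are complete\\
\hline
\end{tabular}}
\smallskip

\noindent
The last line holds on a general surface. On special surfaces it can fail, and
we give an example with ground states that are not superpositions of solitons.

One sector of the problem is known in another language. For $m=1$ and $r=2$, the
multiplets with one reversed spin form the Koszul cohomology group
$K_{N-1,1}(C,L)$, where $L$ is the magnetic line bundle. In this sector our count
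is Green's theorem on curves of degree at least $2g+1+p$ \cite{GR}, with $p=N-2$.
Our rule for the spin content is the gonality theorem of Ein and Lazarsfeld
\cite{EL}, which Niu and Park made effective \cite{NP}. Ein and Lazarsfeld also
describe the group in large degree by a sheaf on a symmetric product of $C$. The
results below extend these theorems to all Young diagrams and to all orders of
vanishing $m$, and our proof does not use them.

\section{Skyrmions and solitons on a Riemann surface}

\paragraph{The classical problem.}
Let $W=\CC^r$ with $r\ge2$. A field configuration is a rank one orthogonal
projector $p(x)$ on $W$. The action
\begin{equation}
S={1\over\pi}\int{\rm tr}\ \partial_zp\,\partial_{\bar z}p\ d^2x
\end{equation}
is conformally invariant, so it is defined on $C$. In degree $k\ge0$ one has
$S\ge k$. Equality holds exactly when $p=\chi\chi^+/\chi^+\chi$, where $A$ is a
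holomorphic line bundle of degree $k$ and $\chi\in H^0(C,A)\otimes W$ has no
zero. We call such a configuration a soliton.

The moduli space is compactified by allowing all pairs $(A,\chi)$ with
$\chi\neq0$, taken up to scale. If $\chi$ has $k-k'$ zeros, the pair consists of a
soliton of degree $k'$ and $k-k'$ point holes. The result is the Quot scheme $X$
of subsheaves $A^{-1}\subset W\otimes\cO_C$. Its scheme structure will matter, so
we write its equations. Below $h^i=\dim H^i$, $K$ is the canonical bundle of $C$,
and pullback signs are often omitted.

Fix a point $o\in C$. Let $J={\rm Pic}^k(C)$, and let $\cA$ be the universal line
bundle on $C\times J$ which is trivial on $\{o\}\times J$. Choose a sum
$D=q_1+\dots+q_e$ of distinct points with $k+e\ge2g-1$. The spaces $H^0(A(D))$
form a vector bundle $F$ on $J$ of rank $f=k+e+1-g$. The lines $A(D)|_{q_j}$ form
topologically trivial line bundles $G_j$, and we put $G=\oplus_jG_j$. It is
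classical \cite[Ch.~VII]{ACGH} that $F^*$ is ample and that $\ch F^*=f+\theta$,
where $\theta$ is the theta class and $\int_J\theta^g=g!$.

Let $\PP\to J$ be the bundle of lines in $F\otimes W$. Its bundle $\cO(1)$ is
ample, and for $n\geq0$ the direct image of $\cO(n)$ is $\Sym^n(F\otimes W)^*$.
Evaluation at the points $q_j$ gives a section $s$ of $G\otimes W\otimes\cO(1)$,
and
\begin{equation}
X=\{s=0\}\subset\PP .
\end{equation}
There are $re$ equations, so every component of $X$ has dimension at least
\begin{equation}
\delta=\dim\PP-re=g-1+r(k+1-g).
\end{equation}
Equivalently, $X={\rm Proj}\ \Sym(\cQ\otimes W^*)$, where
$\cQ={\rm coker}(G^*\to F^*)$. The fibre of $\cQ$ at $A$ is $H^0(A)^*$.

\paragraph{The quantum problem.}
The magnetic field is the curvature of a Hermitian holomorphic line bundle $L$ of
degree $N_\phi$, and the lowest Landau level is $H^0(C,L)$. For $N\ge1$ particles
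and $m\ge1$, define the charge
\begin{equation}
k=N_\phi-m(N+g-1),
\end{equation}
which we take to be nonnegative. Let $\Delta\subset C^N$ be the sum of the
diagonals $z_i=z_j$, $i<j$. The ground space $Z$ consists of the holomorphic
sections of $L^{\boxtimes N}\otimes W^{\otimes N}$ which vanish to order $m$ on
$\Delta$, antisymmetric for odd $m$ and symmetric for even $m$. It is the null
space of the repulsion in all relative angular momenta below $m$.

For $m=1$ the Hamiltonian of \cite{PAS} extends directly. Suppose $N_\phi\geq2g$,
which will be the case in all our statements. Then $h^0(L)=N+k$, and the density
$\rho(x)$ of the filled level is positive everywhere. If $\Psi_a(x)$ are the
projected fields, the $\Psi_a(x)/\sqrt{\rho(x)}$ are $r$ canonical fermion modes
for each $x$. Let $n(x)$ be their total occupation. Since $\int\rho=N+k$ and
$\int\rho\,n=N$, the identity $(n-1)^2=n(n-1)+1-n$ gives
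\begin{equation}
H=\int_C\rho\,(n-1)^2
=k+2\int_C{1\over\rho}\sum_{a<b}(\Psi_a\Psi_b)^+(\Psi_a\Psi_b).
\label{HAM}
\end{equation}
The ground energy is therefore the soliton action $k$, and the ground space is
$Z$. For $r=2$, particle-hole symmetry reduces negative charges to positive ones.

\paragraph{The Skyrmion states.}
Let $T={\rm Pic}^0(C)$, and let $\sigma:C^N\to T$ be the Abel map
$\sigma(z)=\cO(\sum z_i-No)$. Let $\Theta\subset T$ be the divisor of those $t$ for
which $\cO((g-1)o)\otimes t^{-1}$ has a section. With $L_1=\cO((N+g-1)o)$ one has
the standard identity
\[
L_1^{\boxtimes N}(-\Delta)\simeq\sigma^*\cO(\Theta).
\]
Indeed, both sides are the inverse determinant of the cohomology of
$L_1(-\sum z_i)$. This is the defining property of the right side. For the left
side it follows by restricting $L_1$ to the divisor $\sum z_i$, where the
Vandermonde determinant accounts for $-\Delta$. Put $M=\cO(m\Theta)$ and
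$A_0=L\otimes L_1^{-m}\in J$. Then
\begin{equation}
L^{\boxtimes N}(-m\Delta)\simeq\sigma^*M\otimes A_0^{\boxtimes N}.
\label{JAS}
\end{equation}
Since $C^N$ is compact and connected, the actions of $S_N$ on the two sides differ
by a character. At a general point of a diagonal, the transposition acts by
$(-1)^m$ on the left and trivially on the right. Hence, for either statistics,
\begin{equation}
Z=\big(H^0(C^N,\sigma^*M\otimes A_0^{\boxtimes N})\otimes W^{\otimes N}\big)^{S_N}.
\label{ZDEF}
\end{equation}

For $A\in J$, let $\alpha_A\in{\rm Pic}^0(T)$ be the line bundle whose pullback by
$z\mapsto\cO(z-o)$ is $A\otimes A_0^{-1}$. This identifies $J$ with the torus dual
to $T$. The normalized Poincar\'e bundle $\cP$ on $T\times J$ restricts to
$\alpha_A$ on $T\times\{A\}$, and $\sigma^*\cP=(\cA\otimes A_0^{-1})^{\boxtimes N}$.
The spaces of theta functions of order $m$,
\begin{equation}
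\cE_A=H^0(T,M\otimes\alpha_A^{-1}),
\end{equation}
form a bundle $\cE$ of rank $m^g$ on $J$. Its Chern character is
$m^ge^{-\theta/m}$ \cite[Prop.~3.11]{MU}. By (\ref{JAS}), each $\vartheta\in\cE_A$
defines a Laughlin function $\Lambda_\vartheta=\sigma^*\vartheta$ for the bundle
$L\otimes A^{-1}$. The analogue of (\ref{PLANE}) is
\begin{equation}
\Phi_{\vartheta,\chi}=\Lambda_\vartheta(z_1,\dots,z_N)\
\chi(z_1)\otimes\cdots\otimes\chi(z_N)\ \in Z .
\label{SKY}
\end{equation}
Its spin density matrix at $x$ is exactly proportional to $p(x)$.

For $N\ge g$ the map $\sigma$ is onto, so $\Lambda_\vartheta\ne0$ whenever
$\vartheta\neq0$. For $m=1$, (\ref{SKY}) is then a Slater determinant. For $N>g$,
$\sigma$ is still onto when $z_1$ is fixed. The zeros of $\chi$ can then be read
from the vanishing of $\Phi_{\vartheta,\chi}$ along $z_1=x$, so a nonzero state
(\ref{SKY}) determines its point of $X$.

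The state (\ref{SKY}) is linear in $\vartheta$ and of degree $N$ in $\chi$, and the
formula makes sense in families over any base. Writing
$\cE^*(N)=\cE^*\otimes\cO(N)$, we obtain a linear map
\begin{equation}
R:Z^*\longrightarrow H^0(X,\cE^*(N)),\qquad
R(\xi)(\vartheta,\chi)=\xi(\Phi_{\vartheta,\chi}).
\label{RMAP}
\end{equation}

\paragraph{The correspondence.}
We shall prove four statements.

\medskip\noindent
{\bf (A)} {\it If $k\ge2g(1-1/r)$, then $R$ is an isomorphism for every $N\ge1$.
The trace on $Z$ of ${\rm diag}(y_1,\dots,y_r)\in U(r)$ is the coefficient of $t^N$
in
\begin{equation}
\prod_{a=1}^r(1-ty_a)^{g-1-k}\ \Big(1+m\sum_{a=1}^r{ty_a\over1-ty_a}\Big)^g .
\label{CHAR}
\end{equation}
If $k>2g(1-1/r)$, then $Z$ is spanned by the states (\ref{SKY}) of solitons of
degree exactly $k$.}

\medskip\noindent
There is moreover an integer $N_0>g$, depending only on $C$ and $r$, such that the
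following hold for all $N\ge N_0$, $m\ge1$, $k\ge0$ and all $L$ of the
corresponding degree.

\medskip\noindent
{\bf (B)} {\it $R$ is an isomorphism.}

\medskip\noindent
{\bf (C)} {\it Let $\lambda$ be a Young diagram with $N$ boxes and $\ell\le r$
rows. The $U(r)$ multiplet $\lambda$ occurs in $Z$ if and only if some soliton of
degree at most $k$ has an image spanning a $\CC P^{\ell-1}$.}

\medskip\noindent
{\bf (D)} {\it The states (\ref{SKY}) span $Z$ if and only if the scheme $X$ is
reduced. On a general surface of genus $g$, $X$ is reduced for all $k$ and $r$.}

\paragraph{A Fourier transform.}
We first treat the problem in which $\chi$ may have poles on $D$. Take bundles
$F_1,\dots,F_n$ on $J$, with $n\ge0$, each equal to $F$ or to one of the $G_j$. Put
$Y_i=C$ if $F_i=F$ and $Y_i=\{q_j\}$ if $F_i=G_j$. Let $Y=\prod Y_i$, let
$\sigma:Y\to T$ be the Abel map for $n$ points, and set
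\[
B=\sigma^*M\otimes A_0(D)^{\boxtimes n}|_Y,\qquad U_Y=H^0(Y,B),\qquad
V_Y=\cE\otimes F_1\otimes\cdots\otimes F_n .
\]
Multiplication of sections, as in (\ref{SKY}), is a bundle map
$\mu_Y:V_Y\to U_Y\otimes\cO_J$. We claim that
\begin{equation}
H^i(J,V_Y^*)=0\quad(i>0),\qquad
U_Y^*\ \xrightarrow{\ \sim\ }\ H^0(J,V_Y^*),\quad\xi\mapsto\xi\circ\mu_Y .
\label{FM}
\end{equation}

The bundle $\cE$ is the Fourier transform of the ample line bundle $M$. Mukai's
inversion theorem \cite[Thm.~2.2]{MU} states in this case that, for each $t\in T$,
the group $H^i(J,\cE\otimes\cP_t)$ is zero for $i\ne g$ and one-dimensional for
$i=g$. Let $\varepsilon:\cE\otimes\cP\to M$ be the evaluation of theta functions.
Its restriction $\varepsilon_t$ to $\{t\}\times J$ is not zero, because some
translate of $\Theta$ avoids $t$. The canonical bundle of $J$ is trivial, so by
Serre duality $\varepsilon_t$ induces a nonzero map
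\begin{equation}
H^g(J,\cE\otimes\cP_t)\longrightarrow M_t\otimes H^g(J,\cO).
\label{FIB}
\end{equation}
Both sides are lines, so this is an isomorphism.

Now consider on $Y\times J$ the bundle
\[
\cE\otimes\cA(D)^{\boxtimes n}=\cE\otimes\sigma^*\cP\otimes A_0(D)^{\boxtimes n},
\]
and compute its cohomology through the two projections. Its direct image on $J$ is
$V_Y$, and the higher direct images vanish because $\deg A(D)\ge2g-1$. On $Y$ only
the $g$-th direct image is nonzero. By (\ref{FIB}) and base change, $\varepsilon$
identifies it with $B\otimes H^g(J,\cO)$. Therefore
\[
H^i(J,V_Y)\simeq H^{i-g}(Y,B)\otimes H^g(J,\cO).
\]
This vanishes for $i<g$. For $i=g$ the isomorphism is induced by $\varepsilon$,
hence by $\mu_Y$. Serre duality on $J$ now gives (\ref{FM}).

Let $\beta$ be any tensor product of the $G_j^*$, possibly empty. Then
\begin{equation}
H^i(\PP,\beta\otimes\cE^*(n))=0\qquad\hbox{for } i>0,\ n>-rf .
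\label{VAN}
\end{equation}
For $n\geq0$ this follows from (\ref{FM}), since
$\beta\otimes\cE^*\otimes\Sym^n(F\otimes W)^*$ is a direct summand of a sum of
bundles $V_Y^*$. For $-rf<n<0$, $\cO(n)$ has no cohomology on the fibres of $\PP$.

\paragraph{Removing the poles.}
Put
\[
Z'=(U_{C^N}\otimes W^{\otimes N})^{S_N},\qquad
Z''=\bigoplus_j(U_{\{q_j\}\times C^{N-1}}\otimes W^{\otimes N})^{S_{N-1}} .
\]
An element of $Z'$ lies in $Z$ exactly when it vanishes on all the divisors
$z_i=q_j$. By symmetry it is enough to take $i=1$, so $Z$ is the kernel of the
restriction $Z'\to Z''$. The maps $\mu_Y$ commute with permutations. Taking
invariants in (\ref{FM}) therefore gives
\[
Z'^*=H^0(\PP,\cE^*(N)),\qquad
Z''^*=H^0(\PP,(G\otimes W)^*\otimes\cE^*(N-1)).
\]
Setting $z_1=q_j$ in the product (\ref{SKY}) replaces one factor $\chi$ by
$\chi(q_j)$, which is a component of $s$. The transpose of the restriction is thus
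contraction with $s$. For all $N\ge1$ and $k\ge0$ we obtain
\begin{equation}
Z^*={\rm coker}\Big(H^0(\PP,(G\otimes W)^*\otimes\cE^*(N-1))
\xrightarrow{\ s\ }H^0(\PP,\cE^*(N))\Big).
\label{COK}
\end{equation}
Under this identification $R$ is the restriction of sections from $\PP$ to $X$.
The quantum constraints have become the classical equations $s=0$.

\paragraph{Proof of (A).}
Here $k\ge g$. We first show that $\dim X=\delta$. Let $J_j$ be the set of $A$ with
$h^1(A)=j$. Since $h^0(A)=k+1-g+j$, the part of $X$ above $J_j$ has dimension
$\delta+\dim J_j+rj-g$. For $j=0$ this is $\delta$.

For $j\ge1$, the bundle $K\otimes A^{-1}$ has degree $k'=2g-2-k\le g-2$ and has $j$
independent sections. If $J_j$ is not empty, Clifford's theorem gives
$2j\le k'+2$, and Martens' theorem gives $\dim J_j\le k'+2-2j$
\cite[Ch.~III.1, IV.5]{ACGH}. The latter bound is immediate for $j=1$. Hence
\begin{equation}
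\dim J_j+rj\ \le\ k'+2+(r-2)j\ \le\ {r\over2}(k'+2)={r\over2}(2g-k)\ \le\ g .
\label{DIM}
\end{equation}

So $X$ has codimension $re$ in the smooth variety $\PP$. The Koszul complex of $s$,
with terms $\wedge^i(G\otimes W)^*\otimes\cO(-i)$ for $0\le i\le re$, is then a
resolution of $\cO_X$. Tensor it with $\cE^*(N)$. Since $f>e$ we have $N-i>-rf$, and
by (\ref{VAN}) no term has higher cohomology. The global sections therefore form a
resolution of $H^0(X,\cE^*(N))$. Comparing its last map with (\ref{COK}) shows that
$R$ is an isomorphism.

The same resolution gives the character. Each term is computed by Riemann--Roch on
$J$, whose Todd class is one. From $\ch F^*=f+\theta$ and $\ch G=e$ one finds
\[
\sum_nt^n\,\ch\Sym^nF^*=\exp\sum_{l\ge1}{t^l\over l}(f+l\theta)
={e^{\theta t/(1-t)}\over(1-t)^f},\qquad
\sum_i(-t)^i\,\ch\!\wedge^iG^*=(1-t)^e .
\]
The trace on $Z$ is thus the coefficient of $t^N$ in
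\[
\int_Jm^ge^{\theta/m}\prod_a(1-ty_a)^{e-f}\,e^{\theta ty_a/(1-ty_a)} .
\]
Since $\int_Je^{c\theta}=c^g$, this is (\ref{CHAR}).

Suppose finally that $k>2g(1-1/r)$, so that the last inequality in (\ref{DIM}) is
strict. The part of $X$ above $J_0$ is a projective bundle, smooth and
irreducible, and the rest has dimension less than $\delta$. Hence $X$ is
irreducible and generically reduced. It is a local complete intersection, so it is
reduced.

A bundle $A\in J_0$ has a base point $x$ only if $h^1(A(-x))>0$. Such bundles form
a set of dimension at most $2g-k<g$. A general $A$ is thus free of base points, and
a general $\chi$ has no zero. Solitons of degree $k$ are therefore dense in $X$. If
$\xi\in Z^*$ annihilates their states, then $R(\xi)=0$ and so $\xi=0$. This proves
(A).

\paragraph{Proof of (B).}
By (A), only the finitely many charges $k<2g$ remain, and we may fix one of them.
Let $\cG$ be a coherent sheaf on $\PP$. Since $\cO(1)$ is ample, $\cG$ has a
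resolution, possibly infinite, by finite sums of bundles $\cO(-a)$. If $N$ is at
least as large as every $a$ in the first $\dim\PP$ terms, (\ref{VAN}) gives
\begin{equation}
H^i(\PP,\cG\otimes\cE^*(N))=0\qquad(i>0).
\label{SER}
\end{equation}
This bound on $N$ depends on $\cG$, but not on $m$ or $L$.

Apply (\ref{SER}) to the ideal $\cI$ of $X$ and to the kernel $\cR$ of the
surjection $(G\otimes W)^*\otimes\cO(-1)\to\cI$. The vanishing for $\cR$ shows that
the image of $s$ in (\ref{COK}) is all of $H^0(\PP,\cI\otimes\cE^*(N))$. The
vanishing for $\cI$ shows that the quotient by this subspace is
$H^0(X,\cE^*(N))$. This proves (B).

\paragraph{Proof of (C).}
The direct image of $\cO_X(N)$ on $J$ is $\Sym^N(\cQ\otimes W^*)$ for large $N$. For
$k\ge2g-1$ this holds for every $N$, since $\cQ$ is locally free. After enlarging
$N_0$, (B) and Cauchy's formula give
\begin{equation}
Z^*=\bigoplus_\lambda H^0(J,\cE^*\otimes S_\lambda\cQ)\otimes S_\lambda W^*,
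\label{SCH}
\end{equation}
where $S_\lambda$ is the Schur functor. The fibre of $S_\lambda\cQ$ at $A$ is
$S_\lambda H^0(A)^*$. If every $A\in J$ has $h^0(A)<\ell$, all these fibres vanish
and $\lambda$ does not occur.

Conversely, let $h^0(A)\ge\ell$. Multiplication by a nonzero $\Lambda_\vartheta$
embeds $\Sym^N(H^0(A)\otimes W)$ in $Z$, and this space contains $S_\lambda W$.

It remains to translate the condition on $A$. Removing the common zeros of $\ell$
independent sections of $A$ gives a soliton of degree at most $k$ which spans a
$\CC P^{\ell-1}$. Adding point holes reverses the construction. This proves (C).

\paragraph{Proof of (D).}
Let $\cN\subset\cO_X$ be the ideal of nilpotents. By (B), the linear forms which
annihilate every state (\ref{SKY}) make up $H^0(X,\cN\otimes\cE^*(N))$. This space
is zero if $X$ is reduced.

If $\cN\ne0$, which by the proof of (A) can happen for only finitely many $k$,
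choose a surjection from $\cN$ to the residue field of a point $x\in X$. Apply
(\ref{SER}) to its kernel and enlarge $N_0$ accordingly. Then
$H^0(X,\cN\otimes\cE^*(N))$ maps onto the fibre of $\cE^*(N)$ at $x$, so it is not
zero.

For the last assertion, work near a point $A\in J$. After splitting off an
invertible block, the map $F\to G$ is an $h^1(A)\times h^0(A)$ matrix $u$ which
vanishes at $A$. Its differential at $A$ is the transpose of the Petri map
\[
H^0(A)\otimes H^0(K\otimes A^{-1})\longrightarrow H^0(K)
\]
\cite[Ch.~IV.4]{ACGH}. On a general surface the Petri map is injective for every
$A$ \cite{GI}, so $u$ is a submersion at $A$. The cone over $X$ is then locally
smooth over the scheme of pairs of matrices $(u,v)$ with $uv=0$, where $v$ has size
$h^0(A)\times r$. The entries of $uv$ generate a radical ideal \cite{DS}. Hence $X$
is reduced, which proves (D).

\paragraph{Spin one half.}
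Let $r=2$. By (A), on every surface, for every $N$ and every $k\ge g$, the
degeneracy is
\begin{equation}
\dim Z=\sum_{j=0}^g{g\choose j}(2m)^j{N+2k+1-2g\choose N-j},
\end{equation}
and for $k>g$ all ground states are superpositions of solitons of degree $k$. As an
Euler characteristic this number is a computation of the kind made in \cite{AD}.
What (A) adds is that it is the true degeneracy in this range. By (C), for
$N\ge N_0$ the ground states are fully polarized exactly when $k$ is below the
gonality. As soon as $k$ reaches the gonality, every total spin
$N/2,\,N/2-1,\dots$ occurs.

The multiplicities are explicit when finitely many $A\in J$ have $h^0(A)=2$ and
none has more sections. Near such a point, $\cQ$ is the cokernel of a matrix with
two rows. Its entries generate the ideal $I$ of the Brill--Noether scheme $W^1_k$,
and $\wedge^2\cQ=\cO/I$. Let $\lambda$ have two rows and total spin $S_{\rm tot}$.
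Then $S_\lambda\cQ$ is a quotient of $\wedge^2\cQ\otimes\cQ^{\otimes(N-2)}$, so $I$
annihilates it. Since $\cQ/I\cQ$ is free of rank two over $\cO/I$, the sheaf
$S_\lambda\cQ$ is free of rank $2S_{\rm tot}+1$ over $\cO/I$. If $w$ is the length
of $W^1_k$, (\ref{SCH}) shows that for $N\geq N_0$ each spin $S_{\rm tot}<N/2$
occurs exactly
\begin{equation}
m^g\,w\,(2S_{\rm tot}+1)
\label{MULT}
\end{equation}
times. Whenever $g=2k-2$ and $W^1_k$ is finite, $w$ is the Catalan number
$(2k-2)!/(k!\,(k-1)!)$ \cite[Ch.~V, VII]{ACGH}.

Take for example a non-hyperelliptic surface of genus four and $k=3$, so that
$w=2$. The bundles $A$ with two sections correspond to the rulings of the quadric
which contains the canonical curve. A smooth quadric has two rulings, and the
solitons account for all of (\ref{MULT}). A quadric cone has only one, and the
states (\ref{SKY}) supply only $m^4(2S_{\rm tot}+1)$ multiplets. On such a surface,
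superpositions of solitons give exactly half of the multiplets of each spin below
$N/2$, however large $N$ is.

We close with the limits of these statements. For spin one half the range $k\ge g$
of the character formula is sharp. Indeed, for $g\geq1$, $k=g-1$ and $m=1$,
(\ref{CHAR}) would give the spin $N/2-1$ a multiplicity asymptotic to
$-N^{g-1}/(g-1)!$. Some threshold $N_0$ is also necessary. For a smooth plane
quartic and $L=K^2$ one has $K_{3,1}(C,L)\ne0$ \cite{CA}. This gives ground states
of spin one with $N=4$ and $k=2$, although the gonality is three. Our proof does
not give a numerical value for $N_0$. Finally, the results concern ground states
only, and we make no claim about the energy of non-holomorphic textures.

\section{Acknowledgments}
The form of the Hamiltonian (\ref{HAM}) is taken from \cite{PAS}. The idea of
computing the cohomology of tensor powers of Picard bundles on $C^n$ by a Fourier
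transform is due to Pareschi and Popa \cite{PP}. The use of Serre vanishing to pass
from a cokernel of global sections to a geometric answer follows \cite{EL}.

\end{document}
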